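\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Traveling combustion fronts: a short proof]{Bounded traveling combustion fronts with degenerate kinetics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a free boundary system for a flame front crossing a periodically layered solid. Alibaud and Namah proved that it has a traveling wave with a bounded, globally defined profile, however fast the kinetic rate vanishes at zero temperature. We give a short and self-contained proof of their theorem. Testing the two equations against the same exponential weight yields an explicit lower bound for the temperature at the front, and a single fixed point argument then produces the wave. No elliptic regularity theory and no earlier existence result for the model are needed.
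\end{abstract}

\maketitle

\section{Introduction}

This note is about a flame front which burns its way through a solid made of layers, periodic in the variable $y\in\T:=\R/\Z$. At time $t$ the unburnt material fills the region $\{x<\xi(y,t)\}$. Its temperature $T$ and the front $\xi$ obey
\begin{equation}\label{evol}
\begin{cases}
T_t-\triangle T=0, & \quad x<\xi(y,t),\\[1ex]
\xi_t+R(y)K(T)\sqrt{1+\xi_y^2}=\frac{\xi_{yy}}{1+\xi_y^2}, & \quad x=\xi(y,t),
\end{cases}
\end{equation}
together with
\begin{equation}\label{bc}
\begin{cases}
\frac{\partial T}{\partial\nu}=\frac{-\xi_t}{\sqrt{1+\xi_y^2}}, & \quad x=\xi(y,t),\\[1ex]
T\to0, & \quad \text{as } x\to-\infty,
\end{cases}
\end{equation}
$\nu$ being the exterior unit normal. The function $R$ is the combustion rate of the layers and $K$ is the kinetic. The main example is the Arrhenius law $K(T)=Ae^{-B/T}$, which vanishes to infinite order at $T=0$. The physical background can be found in \cite{IFB}.

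\bigskip

A traveling wave solution (TWS) has the form $\xi=-ct+\psi(y)$, $T=u(x+ct,y)$. In the moving frame, the speed $c$, the profile $\psi$ and the temperature $u$ must solve
\begin{equation}\label{temp}
\begin{cases}
c\,u_x-\triangle u=0, & \quad x<\psi(y),\\[1ex]
\frac{\partial u}{\partial\nu}=\frac{c}{\sqrt{1+\psi_y^2}}, & \quad x=\psi(y),\\[1ex]
u\to0, & \quad \text{as } x\to-\infty,
\end{cases}
\end{equation}
and
\begin{equation}\label{front}
-c+R(y)K(u)\sqrt{1+\psi_y^2}=\frac{\psi_{yy}}{1+\psi_y^2},\quad x=\psi(y).
\end{equation}
Chen and Namah \cite{ChNa97} solved \eqref{front} when the forcing is a given function of $y$ lying between two positive constants. Alibaud and Namah solved the coupled problem, first for kinetics with at most a very mild degeneracy or for small periods \cite{IFB}, and then in \cite{AN} under the sole assumption
\begin{equation}\label{hyp}
\begin{cases}
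R \text{ is measurable on } \T, \quad 0<R_m\le R\le R_M,\\
K \text{ is continuous and nondecreasing on } (0,\infty), \quad 0<K<K_M,
\end{cases}
\end{equation}
where $R_m$, $R_M$ and $K_M$ are constants. Our purpose is to give a simpler proof of this last result. We keep the notion of solution used in \cite{AN}.

\begin{definition}
Let $c>0$, $\psi\in W^{1,\infty}(\T)$ and $\Omega:=\{(x,y)\in\R\times\T;\ x<\psi(y)\}$. For $w\in H^1(\Omega)$, denote by $\gamma w\in L^2(\T)$ the trace $y\mapsto w(\psi(y),y)$. A \emph{variational solution} of \eqref{temp} is a function $u\in H^1(\Omega)$ such that
\begin{equation}\label{weak}
\int_\Omega\big(c\,u_xw+\nabla u\cdot\nabla w\big)=c\int_\T\gamma w\,dy\quad\text{for all } w\in H^1(\Omega).
\end{equation}
\end{definition}

\noindent The right-hand side is the integral of $c\,w/\sqrt{1+\psi_y^2}$ along the front with respect to arc length. The statement below is \cite[Thm.~2]{AN}, supplemented by an explicit estimate.

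\begin{theorem}\label{main}
Assume \eqref{hyp}. There are $c>0$, $\psi\in W^{2,\infty}(\T)$ and $0\le u\in H^1(\Omega)$ such that $u$ is a variational solution of \eqref{temp} and \eqref{front} holds a.e. Moreover, a.e.\ on $\T$,
\begin{equation}\label{alpha}
\gamma u\ge\alpha:=\frac{e^{-M(1+M)}}{2(1+M)},\quad\text{where } M:=R_MK_M.
\end{equation}
\end{theorem}

The difficulty is a circularity. To bound the front one needs a positive lower bound for $K(u)$, hence for $u$, while the natural lower bound for $u$ deteriorates as the oscillation of $\psi$ grows. In \cite{AN} the circle is broken by a lower bound for the speed, followed by a compactness argument on varying, possibly degenerating domains, which requires elliptic regularity up to the boundary. The wave is then a limit of waves for nondegenerate kinetics, whose existence and stability are taken from \cite{IFB} and depend in turn on \cite{ChNa97}.

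We replace the oscillation of $\psi$ by the number
\begin{equation*}
I(c,\psi):=\int_\T e^{-c(\psi-\min\psi)}\,dy.
\end{equation*}
The front's equation gives $I\ge1/(1+M)$, and this uses only the \emph{upper} bound for the forcing. The temperature's equation shows that $I$ is \emph{exactly} the mean value of $u$ on the line $\{x=\min\psi\}$. These two facts lead directly to \eqref{alpha}. As $\alpha$ is known in advance, we can truncate $K$ once at this level and solve both equations together. Besides elementary facts on Sobolev spaces and Fourier series, we use only the theorems of Lax--Milgram, Arzel\`a--Ascoli and Schaefer.

Several ideas come from earlier work. The plan of bounding the temperature on a vertical line, and of carrying this bound to the front by the minimum principle, is that of \cite{AN}. Freezing the unknowns to get a fixed point problem was done in \cite{IFB}, with a different map. Exponential weights are classical for traveling waves, see \textit{e.g.}\ \cite{FiMc77}, and identity \eqref{identity} below expresses that the weighted area functional of Cesaroni and Novaga \cite[Sec.~3]{CeNo13} vanishes on a wave.

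\bigskip

The proof rests on three lemmas, one in each of the next three sections. Lemma~\ref{lem-front} bounds the speed, the slope and $I$. Lemma~\ref{lem-cont} constructs the temperature for a given front, and Lemma~\ref{lem-lower} bounds it from below in terms of $I$. Section~\ref{sec-proof} contains the fixed point argument. Throughout, we write $q:=\sqrt{1+\psi_y^2}$, $S:=(-\infty,0)\times\T$ and $s^\pm:=\max\{\pm s,0\}$.

\section{A priori bounds for the front}

We begin with equation \eqref{front} for a given forcing.

\begin{lemma}[Bounds for $c$, $\psi_y$ and $I$]\label{lem-front}
Let $m,M$ be any constants and let $H$ be measurable with $0\le m\le H\le M$. If $c>0$ and $\psi\in W^{2,\infty}(\T)$ satisfy
\begin{equation}\label{frozen}
\psi_{yy}=q^2(Hq-c)\quad\text{a.e.,}
\end{equation}
then
\begin{equation*}
mq\le c\le M\quad\text{and}\quad I(c,\psi)\ge\frac1{1+M}.
\end{equation*}
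\end{lemma}

\begin{proof}
Set $E:=e^{-c(\psi-\min\psi)}$, so that $I=\int_\T E$. Since $(\psi_y/q)_y=\psi_{yy}/q^3=H-c/q$, we have
\begin{equation*}
\Big(E\,\frac{\psi_y}{q}\Big)_y=E\Big(H-\frac cq-\frac{c\,\psi_y^2}{q}\Big)=E\,(H-cq).
\end{equation*}
By periodicity,
\begin{equation}\label{identity}
c\int_\T Eq=\int_\T EH,
\end{equation}
and the right-hand side is at most $MI$. As $q\ge1$, we get $c\le M$. As $|E_y|\le cEq$, we also get
\begin{equation*}
1=\max E\le\int_\T E+\int_\T|E_y|\le(1+M)\,I.
\end{equation*}

Now let $f:=(mq-c)^+$. Then $f/q^2$ is a continuous function of $\psi_y$, so $f\psi_{yy}/q^2$ is the derivative of a periodic Lipschitz function. Hence
\begin{equation*}
0=\int_\T f\,(Hq-c)\ge\int_\T f\,(mq-c)=\int_\T f^2,
\end{equation*}
which means that $mq\le c$.
\end{proof}

\begin{remark}
For $m>0$, the resulting bounds $m\le c\le M$ and $q\le M/m$ are due to \cite{ChNa97}; see also \cite[Sec.~2.1]{IFB}.
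\end{remark}

\section{A continuity result for the temperature}

Next we solve \eqref{temp} for a given speed and profile.

\begin{lemma}[Construction of $u$]\label{lem-cont}
To each $(c,\psi)\in(0,\infty)\times C^1(\T)$ one can assign a variational solution $u\ge0$ of \eqref{temp} in such a way that
\begin{equation*}
\Theta:(0,\infty)\times C^1(\T)\to L^2(\T),\quad\Theta(c,\psi):=\gamma u,
\end{equation*}
is continuous.
\end{lemma}

\begin{proof}
The substitution $u=e^{cx/2}v$, $w=e^{-cx/2}z$ turns the identity in \eqref{weak} into
\begin{equation}\label{sym}
b(v,z):=\int_\Omega\Big[\big(v_x+\tfrac c2v\big)\big(z_x+\tfrac c2z\big)+v_yz_y\Big]=c\int_\T e^{-c\psi/2}\,\gamma z\,dy.
\end{equation}
The form $b$ is bounded on $H^1(\Omega)$. It is coercive because $2\int_\Omega vv_x=\int_\T(\gamma v)^2\ge0$, whence
\begin{equation*}
b(v,v)\ge\int_\Omega\Big(|\nabla v|^2+\tfrac{c^2}4v^2\Big).
\end{equation*}
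By the Lax--Milgram theorem, exactly one $v\in H^1(\Omega)$ satisfies \eqref{sym} for all $z\in H^1(\Omega)$. The choice $z=v^-$ gives $-b(v^-,v^-)\ge0$, so $v\ge0$. Since $x$ is bounded above in $\Omega$, multiplication by $e^{cx/2}$ maps $H^1(\Omega)$ into itself. Thus $u:=e^{cx/2}v$ belongs to $H^1(\Omega)$, and we obtain \eqref{weak} by taking $z=e^{cx/2}w$.

To prove continuity, put $\hat v(x,y):=v(x+\psi(y),y)$. This change of variables has Jacobian one and identifies $H^1(\Omega)$ with the fixed space $H^1(S)$. In \eqref{sym} it replaces $\Omega$ by $S$, $\partial_y$ by $\partial_y-\psi_y\partial_x$, and $\gamma$ by the trace on $\{x=0\}$. So \eqref{sym} reads $\mathcal A\hat v=\ell$, where the isomorphism $\mathcal A:H^1(S)\to H^1(S)'$ and the functional $\ell\in H^1(S)'$ depend continuously, in norm, on $(c,\psi)\in(0,\infty)\times C^1(\T)$. Inversion of operators is continuous. Therefore $\hat v\in H^1(S)$ depends continuously on $(c,\psi)$, and so does $\gamma u=e^{c\psi/2}\hat v(0,\cdot)\in L^2(\T)$.
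\end{proof}

\section{Explicit lower bound for the temperature}

In the following estimate, the shape of the front enters only through $I$.

\begin{lemma}[Lower bound for $\gamma u$]\label{lem-lower}
Let $c>0$, $\psi\in C^1(\T)$, and let $u\ge0$ be a variational solution of \eqref{temp}. Then $u\to0$ uniformly as $x\to-\infty$, and
\begin{equation*}
\gamma u\ge\tfrac12\,e^{-c(1+c)}\,I(c,\psi)\quad\text{a.e.\ on }\T.
\end{equation*}
\end{lemma}

\begin{proof}
After a translation in $x$ we may assume that $\min\psi=0$, so that $S\subseteq\Omega$. If $\varphi\in H^1(\Omega)$ has bounded support, we can take $w=e^{-cx}\varphi$ in \eqref{weak} and find
\begin{equation}\label{weighted}
\int_\Omega e^{-cx}\,\nabla u\cdot\nabla\varphi=c\int_\T e^{-c\psi}\,\gamma\varphi\,dy.
\end{equation}

\medskip

{\bf Step 1:} {\it Mean value ahead of the front.}

\smallskip

\noindent For $k\in\Z$ and $x\le0$, let $a_k(x):=\int_\T u(x,y)e^{-2\pi iky}\,dy$. These functions belong to $H^1(-\infty,0)$. Since $\triangle u=cu_x$ in $\mathcal D'(S)$, they solve $a_k''-ca_k'=4\pi^2k^2a_k$. The characteristic equation
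\begin{equation*}
\lambda(\lambda-c)=4\pi^2k^2
\end{equation*}
has one nonpositive root, which square integrability rules out, and one root $\lambda_k\in[c,c+2\pi|k|]$. Hence $a_k(x)=a_k(0)e^{\lambda_kx}$, with $\lambda_0=c$. Take $\varphi=\min\{(x+1)^+,1\}$ in \eqref{weighted}. As $\gamma\varphi=1$, we get
\begin{equation*}
cI=\int_{-1}^0e^{-cx}a_0'(x)\,dx=c\,a_0(0).
\end{equation*}
Because $u\ge0$, it follows that
\begin{equation}\label{mean}
|a_k(0)|\le a_0(0)=I\quad\text{for all }k.
\end{equation}

\medskip

{\bf Step 2:} {\it Pointwise bounds ahead of the front.}

\smallskip

\noindent Let $L:=1+c$. For $k\ne0$ we have $\lambda_k\le2\pi|k|L$, and so $\lambda_k-c=4\pi^2k^2/\lambda_k\ge2\pi|k|/L$. Together with \eqref{mean}, this gives $|a_k(x)|\le Ie^{cx}e^{-2\pi|k|}$ for $x\le-L$. The Fourier series of $u$ thus converges uniformly in that region, and
\begin{equation*}
\big|u(x,y)-Ie^{cx}\big|\le Ie^{cx}\sum_{k\ne0}e^{-2\pi|k|}\le\tfrac12\,Ie^{cx}\quad\text{for }x\le-L.
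\end{equation*}
This proves the decay of $u$. It also shows that $u\ge\beta:=\frac12Ie^{-cL}$ on the line $\{x=-L\}$.

\medskip

{\bf Step 3:} {\it Minimum principle.}

\smallskip

\noindent Let $\varphi:=(\beta-u)^+$ for $x>-L$ and $\varphi:=0$ for $x\le-L$. This function has bounded support, and it lies in $H^1(\Omega)$ because $(\beta-u)^+$ vanishes on $\{x=-L\}$. Since $\nabla u\cdot\nabla\varphi=-|\nabla\varphi|^2$, identity \eqref{weighted} becomes
\begin{equation*}
\int_\Omega e^{-cx}|\nabla\varphi|^2+c\int_\T e^{-c\psi}(\beta-\gamma u)^+\,dy=0.
\end{equation*}
Both terms are nonnegative, so $\gamma u\ge\beta$ a.e.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

We use Schaefer's fixed point theorem \cite[Thm.~11.3]{GiTr01}, which reads as follows. \emph{Let $X$ be a Banach space and let $\Phi:X\to X$ be continuous and map bounded sets to relatively compact sets. If the set of all $p\in X$ such that $p=\sigma\Phi(p)$ for some $\sigma\in(0,1]$ is bounded, then $\Phi$ has a fixed point.}

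Let $M$ and $\alpha$ be as in \eqref{alpha}, and set $m:=R_mK(\alpha)>0$ and $X:=L^2(\T)\times C^1(\T)$.

\medskip

{\bf Step 1:} {\it The map $\Phi$.}

\smallskip

\noindent Given $(h,\psi)\in X$, define
\begin{equation*}
H:=R\,K(\max\{h,\alpha\})\quad\text{and}\quad c:=\frac{\int_\T Hq^3}{\int_\T q^2}.
\end{equation*}
By \eqref{hyp} we have $m\le H\le M$, hence $m\le c\le M\max q$. The choice of $c$ makes the mean value of $q^2(Hq-c)$ vanish. So there is a unique $\tilde\psi\in W^{2,\infty}(\T)$ with
\begin{equation*}
\tilde\psi_{yy}=q^2(Hq-c)\quad\text{and}\quad\int_\T\tilde\psi=0.
\end{equation*}
With $\Theta$ from Lemma~\ref{lem-cont}, we set
\begin{equation*}
\Phi(h,\psi):=\big(\Theta(c,\tilde\psi),\,\tilde\psi\big)\in X.
\end{equation*}

The map $h\mapsto H$ is continuous on $L^2(\T)$, by dominated convergence along a.e.\ convergent subsequences. Hence $c$ and $\tilde\psi\in H^2(\T)\subset C^1(\T)$ depend continuously on $(h,\psi)$, and $\Phi$ is continuous. If $q\le\rho$ for some constant $\rho$, then $c\in[m,M\rho]$ and $|\tilde\psi_{yy}|\le M\rho^3$, whatever $h$ is. By the Arzel\`a--Ascoli theorem, $(c,\tilde\psi)$ then stays in a compact subset of $(0,\infty)\times C^1(\T)$. As $\Theta$ is continuous,
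\begin{equation}\label{compact}
\Phi\big(\{(h,\psi)\in X;\ q\le\rho\}\big)\text{ is relatively compact in $X$ for every }\rho.
\end{equation}
In particular, $\Phi$ maps bounded sets to relatively compact sets.

\medskip

{\bf Step 2:} {\it Existence of a fixed point.}

\smallskip

\noindent Suppose that $(h,\psi)=\sigma\Phi(h,\psi)$ with $0<\sigma\le1$. Then $\psi=\sigma\tilde\psi\in W^{2,\infty}(\T)$ solves \eqref{frozen} with speed $\sigma c$ and forcing $\sigma H\in[\sigma m,\sigma M]$. Lemma~\ref{lem-front} gives $q\le M/m$. By \eqref{compact}, $\Phi(h,\psi)$ lies in a fixed bounded set, and so does $(h,\psi)$. Schaefer's theorem therefore provides a fixed point of $\Phi$.

\medskip

{\bf Step 3:} {\it Removing the truncation.}

\smallskip

\noindent At a fixed point $(h,\psi)$ we have $c\ge m>0$, and $\psi=\tilde\psi\in W^{2,\infty}(\T)$ solves \eqref{frozen}. Moreover $h=\gamma u$, where $u\ge0$ is the variational solution of \eqref{temp} assigned to $(c,\psi)$. Lemma~\ref{lem-front} gives $c\le M$ and $I\ge1/(1+M)$. By Lemma~\ref{lem-lower},
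\begin{equation*}
h=\gamma u\ge\tfrac12\,e^{-c(1+c)}\,I\ge\frac{e^{-M(1+M)}}{2(1+M)}=\alpha\quad\text{a.e.}
\end{equation*}
This is \eqref{alpha}. It implies that $H=R\,K(\gamma u)$, so that \eqref{frozen} is precisely \eqref{front}. The theorem is proved. \qed

\begin{remark}
Estimate \eqref{alpha} holds for every TWS with $c>0$, $\psi\in W^{2,\infty}(\T)$ and $0\le u\in H^1(\Omega)$. It suffices to apply Lemma~\ref{lem-front} with $m=0$, and then Lemma~\ref{lem-lower}.
\end{remark}

\begin{remark}
The monotonicity of $K$ served only to ensure that $H\ge m$. The proof applies unchanged if $R(y)K(s)$ is replaced by any $F(y,s)$, measurable in $y$ and continuous in $s$, such that $0<m\le F\le M$ on $\T\times[\alpha,\infty)$, where $\alpha$ is computed from $M$ as in \eqref{alpha}. This covers nonmonotone kinetics satisfying these bounds. It also covers the layered Arrhenius law $A(y)e^{-B(y)/s}$ with $A$ and $B$ measurable and lying between positive constants.
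\end{remark}

\begin{thebibliography}{9}

\bibitem{IFB} N. Alibaud, G. Namah, On the propagation of a periodic flame front by an Arrhenius kinetic, \textit{Interfaces Free Bound.} \textbf{19} (2017), no. 3, 449--494.

\bibitem{AN} N. Alibaud, G. Namah, (Bounded) Traveling combustion fronts with degenerate kinetics, arXiv:1910.14371 (2019).

\bibitem{CeNo13} A. Cesaroni, M. Novaga, Long-time behavior of the mean curvature flow with periodic forcing, \textit{Comm. Partial Differential Equations} \textbf{38} (2013), no. 5, 780--801.

\bibitem{ChNa97} X. Chen, G. Namah, Wave propagation under curvature effects in a heterogeneous medium, \textit{Appl. Anal.} \textbf{64} (1997), no. 3-4, 219--233.

\bibitem{FiMc77} P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, \textit{Arch. Rational Mech. Anal.} \textbf{65} (1977), 335--361.

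\bibitem{GiTr01} D. Gilbarg, N. S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer-Verlag, Berlin, 2001.

\end{thebibliography}
\end{document}
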